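# KMS states on Nica–Toeplitz algebras, one fibre at a time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hong, Larsen and Szymański constructed KMS states on the Nica–Toeplitz algebra of a product system of finite type from traces on its coefficient algebra. We prove their theorem by showing that the KMS condition holds term by term in the defining series. Each term is an instance of tr(xy) = tr(yx) for finite rectangular matrices. The proof needs neither their analysis of the core nor the semifinite induced traces of later proofs. We also give a short proof that the parametrization is bijective, and find all positive inverse temperatures at which KMS states exist in their setting.

## 1. The theorem and its earlier proofs

### Setting

Let $(G,P)$ be a quasi-lattice ordered group and $A$ a nonzero unital C\*-algebra. Let $X=(X_s)_{s\in P}$ be an associative product system of Hilbert $A$-bimodules, with $X_e=A$ and unital left actions.

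Assume that each $X_s$ has a finite orthonormal basis $B_s$ with $N_s$ elements, so that
$$\langle\xi,\eta\rangle=\sum_{u\in B_s}\langle\xi,u\rangle\langle u,\eta\rangle\qquad(\xi,\eta\in X_s).\tag{1}$$
Assume also that $B_e=\{1\}$ and that multiplication is a bijection $B_s\times B_t\to B_{st}$.

These assumptions follow from those of [HLS, Theorem 4.10]. There the left actions are unital because $B_s$ also generates $X_s$ as a left module. Moreover $N_e^2=N_e$, and the single element of $B_e$ is an idempotent isometry, hence equal to $1$.

The Nica–Toeplitz algebra $\mathcal{NT}(X)$ is generated by a universal Nica covariant representation $\xi\mapsto S_\xi$. It contains $A$ unitally, and the elements $S_\xi S_\eta^*$ span a dense subspace [F]. It acts on the Fock module $F(X)=\bigoplus_{s\in P}X_s$ by
$$S_\xi\eta=\xi\eta,\qquad S_\xi^*(\xi'\eta)=\langle\xi,\xi'\rangle\eta,\qquad S_\xi^*X_s=0\ \text{ if }s\notin rP,\tag{2}$$
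for $\xi,\xi'\in X_r$. This representation is Nica covariant because $K\in\mathcal K(X_r)$ acts on $X_s$ as $K\otimes 1$ if $s\in rP$, and as $0$ otherwise.

A *monomial* is a finite product of generators and their adjoints. Its *degree* in $G$ is the product of the degrees of the factors, where $\deg S_\xi=r$ and $\deg S_\xi^*=r^{-1}$ for $\xi\in X_r$. The *core* is the closed span of the monomials of degree $e$. The canonical expectation $\Phi$ onto the core kills the monomials of all other degrees.

Fix a homomorphism $N:G\to(0,\infty)$ and $\beta>0$. The dynamics is given by $\sigma_t(x)=N(g)^{it}x$ for monomials $x$ of degree $g$. Monomials span a dense invariant \*-algebra of analytic elements. So, by the usual definition [BR, §5.3.1], a state $\phi$ is KMS$_\beta$ exactly when
$$\phi(xy)=N(g)^{-\beta}\phi(yx)\tag{3}$$
for every $g\in G$, every monomial $x$ of degree $g$, and every $y\in\mathcal{NT}(X)$.

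Put
$$\zeta=\sum_{s\in P}N_sN(s)^{-\beta}.$$
For a tracial state $\tau$ of $A$, put
$$T_s(y)=\sum_{u\in B_s}\tau(\langle u,yu\rangle)\qquad(y\in\mathcal{NT}(X)).$$

**Theorem A.** *Suppose $\zeta<\infty$. For every tracial state $\tau$ of $A$,*
$$\omega_\tau=\zeta^{-1}\sum_{s\in P}N(s)^{-\beta}\,T_s$$
*is a KMS$_\beta$ state of $\mathcal{NT}(X)$. It satisfies $\omega_\tau=\omega_\tau\circ\Phi$, and for $\xi,\eta\in X_r$,*
$$\omega_\tau(S_\xi S_\eta^*)=\sum_{s\in rP}\frac{N(s)^{-\beta}}{\zeta}\sum_{u\in B_r}\ \sum_{v\in B_{r^{-1}s}}\tau\Big(\big\langle\,\langle\xi,u\rangle v,\ \langle\eta,u\rangle v\,\big\rangle\Big).\tag{4}$$
*The map $\tau\mapsto\omega_\tau$ is affine and weak\* continuous.*

Formula (4) is the formula that defines the state on the core in [HLS, Theorem 4.10], the main theorem of that paper. Theorem A therefore contains that theorem in full. We do not need its further hypotheses that $G$ is abelian and lattice ordered and that the bases "respect co-prime pairs".

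### Earlier proofs

The proof in [HLS] first shows that (4) is tracial on $A$ and satisfies a scaling identity (Lemmas 4.11 and 4.12). It then proves traciality on the core by a case analysis using the co-prime hypothesis (Theorem 4.6). A further computation gives the KMS condition (Theorem 3.8). Related results for $P=\mathbb N^k$ are in [AHR] and [K].

The simplest earlier proof I know is the generalized Gibbs state construction of Afsar, Larsen and Neshveyev [ALN, §2], which follows Laca and Neshveyev [LN, proof of Theorem 2.1]. It already removes the extra hypotheses. It writes the state as a multiple of $\operatorname{Tr}_\tau(\,\cdot\,D^{-\beta})$, where $\operatorname{Tr}_\tau$ is the induced trace on $\mathcal L(F(X))$ and $D$ acts on $X_s$ as $N(s)$. That argument is short once [LN, Theorem 1.1] is granted. Written out, it has three parts:

1. Define $\operatorname{Tr}_\tau$ as a supremum. Use strict lower semicontinuity and approximate units to prove that it is additive and to compute it.
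2. Prove that it is a semifinite trace, so that it has a trace ideal on which cyclicity holds.
3. Check that $D^{-\beta}$ lies in that ideal, and commute it past the generators.

### What is new

The state is the same in all of these proofs. The simplification here is to use cyclicity *before* summing over $P$. A monomial carries each fibre into a single fibre, so the KMS condition splits into the identities
$$T_{gs}(xy)=T_s(yx)$$
between finite sums. One interchange of two finite sums then replaces parts 1–3. No infinite trace, trace ideal, approximate unit or density operator is needed. The argument relies on the fibres being finitely generated, as they are in [HLS]. It does not recover the results of [ALN] for arbitrary fibres.

Section 2 is the entire proof of Theorem A. The remaining sections are supplements. Section 3 gives a short proof of the known bijectivity of $\tau\mapsto\omega_\tau$. Section 4 exploits the fact that the termwise identities survive when $\zeta=\infty$. This gives an existence criterion that I have not seen stated, and answers the question about smaller $\beta$ in [HLS, Remark 5.11].

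## 2. Proof of Theorem A

Each $T_s$ is a positive functional of norm $T_s(1)=N_s$, and depends affinely and continuously on $\tau$. The series for $\omega_\tau$ therefore converges in norm, uniformly in $\tau$. So $\omega_\tau$ is a state, and $\tau\mapsto\omega_\tau$ is affine and continuous.

For $s\in G\setminus P$ put $X_s=0$, $B_s=\emptyset$ and $T_s=0$. Let $x$ be a monomial of degree $g$ and let $y\in\mathcal{NT}(X)$. By (2), for all $s\in G$,
$$xX_s\subseteq X_{gs},\qquad x^*X_{gs}\subseteq X_s.$$
Distinct fibres are orthogonal, so (1) holds in $F(X)$ as soon as one of its two vectors lies in $X_s$. Apply it to $\langle x^*u,yu\rangle$ for $u\in B_{gs}$, and to $\langle y^*v,xv\rangle$ for $v\in B_s$:
$$T_{gs}(xy)=\sum_{u\in B_{gs}}\sum_{v\in B_s}\tau\big(\langle u,xv\rangle\langle v,yu\rangle\big),$$
$$T_s(yx)=\sum_{v\in B_s}\sum_{u\in B_{gs}}\tau\big(\langle v,yu\rangle\langle u,xv\rangle\big).$$
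Since $\tau$ is a trace,
$$T_{gs}(xy)=T_s(yx)\qquad(s\in G).\tag{5}$$
Multiply by $\zeta^{-1}N(gs)^{-\beta}$ and sum over $s\in G$. The result is $\omega_\tau(xy)=N(g)^{-\beta}\omega_\tau(yx)$, which is the KMS condition.

If $g\ne e$, then $xX_s\perp X_s$, so $T_s(x)=0$ for all $s$. Hence $\omega_\tau=\omega_\tau\circ\Phi$.

Finally, for $\xi,\eta\in X_r$ we have $T_s(S_\xi S_\eta^*)=\sum_{w\in B_s}\tau(\langle S_\xi^*w,S_\eta^*w\rangle)$. This vanishes unless $s\in rP$. In that case write $w=uv$ with $u\in B_r$ and $v\in B_{r^{-1}s}$, and (2) gives (4). ∎

## 3. The parametrization is bijective

In [HLS, Corollary 5.6 and Theorem 5.7], surjectivity and injectivity are proved under additional hypotheses. By [ALN, §7], those hypotheses are unnecessary. We give a direct proof that stays inside $\mathcal{NT}(X)$. The idea of compressing to the vacuum and comparing with a Gibbs state comes from earlier work; see [LR, §10] and [BLRS, Theorem 3.5].

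**Theorem B.** *If $\zeta<\infty$, then $\tau\mapsto\omega_\tau$ is an affine homeomorphism from the tracial states of $A$ onto the KMS$_\beta$ states of $\mathcal{NT}(X)$.*

*Proof.* Put $E_s=\sum_{u\in B_s}S_uS_u^*$ and $E_\infty=0$. These projections satisfy
$$E_sE_t=E_{s\vee t},\qquad E_sS_\xi=S_\xi\ \ (\xi\in X_s),\qquad E_{sr}S_u=S_uE_r\ \ (u\in B_s).$$
The first relation is Nica covariance. The second follows by expanding $\xi$ in $B_s$, and the third follows from $B_{sr}=B_sB_r$. The second relation gives $aE_s=E_saE_s$ for all $a\in A$. Taking adjoints shows that $E_s$ commutes with $A$.

For finite sets $J\subseteq P\setminus\{e\}$, directed by inclusion, put
$$q_J=\prod_{t\in J}(1-E_t).$$

*Injectivity.* On $F(X)$, the element $q_J$ is the projection onto the sum of the $X_s$ with $s\notin JP$. By dominated convergence,
$$\zeta\,\omega_\tau(q_Jaq_J)=\sum_{s\in P\setminus JP}N(s)^{-\beta}T_s(a)\longrightarrow T_e(a)=\tau(a)\qquad(a\in A).\tag{6}$$
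Thus $\omega_\tau$ determines $\tau$.

*The candidate trace.* Let $\phi$ be a KMS$_\beta$ state. By (3), $\phi|_A$ is a tracial state and $\phi(E_s)=N_sN(s)^{-\beta}$. In particular, all KMS$_\beta$ states agree on the linear span of the $E_s$, which contains $q_J$. Comparing $\phi$ with $\omega_{\phi|_A}$ and taking $a=1$ in (6) gives $\zeta\phi(q_J)\to1$.

Pass to a subnet along which $\zeta\phi(q_J\,\cdot\,q_J)$ converges weak\* to a state $\psi$. Since $q_J$ commutes with $A$, condition (3) shows that $\tau:=\psi|_A$ is tracial.

For $t\ne e$ we have $\psi(E_t)=0$. By Cauchy–Schwarz, $\psi(S_\xi S_\eta^*)=0$ unless $\xi,\eta\in X_e$. Hence $\psi(y)=\tau(\langle1,y1\rangle)$ on a spanning set, and so for all $y$. With $T_s$ defined from this $\tau$, we obtain
$$\sum_{u\in B_s}\psi(S_u^*yS_u)=T_s(y).\tag{7}$$

*Surjectivity.* Fix a finite set $K\subseteq P$. We claim that for large $J$ the projections
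$$p_u=S_uq_JS_u^*\qquad(u\in B_s,\ s\in K)$$
are mutually orthogonal. For distinct $u\in B_s$ and $v\in B_t$, this is clear if $s=t$ or $s\vee t=\infty$. Otherwise we may assume by symmetry that $s\vee t=sr$ with $r\neq e$. Once $r\in J$,
$$S_v^*S_uq_J=S_v^*E_tE_sS_uq_J=S_v^*S_uE_rq_J=0.$$
This proves the claim.

Let $p=\sum_u p_u$ and let $y\geq0$. By (3), $\phi(y)-\phi(py)=\phi((1-p)y(1-p))\ge0$. Applying (3) also to $S_uq_J$, which is a linear combination of monomials of degree $s$, gives
$$\phi(y)\ \ge\ \phi(py)=\sum_{s\in K}N(s)^{-\beta}\sum_{u\in B_s}\phi(q_JS_u^*yS_uq_J).$$
By (7), the right side converges along the subnet to $\zeta^{-1}\sum_{s\in K}N(s)^{-\beta}T_s(y)$. Since $K$ was arbitrary, $\phi\ge\omega_\tau$. Both are states, so $\phi=\omega_\tau$.

The map is thus a continuous bijection of compact Hausdorff spaces, hence a homeomorphism. ∎

## 4. When the series diverges

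In [HLS, Remark 5.11] the authors ask whether KMS states can be constructed for a larger range of $\beta$. They note that in the example of [LR] such states exist for every $\beta\geq1$. In general, [ALN, Theorems 2.1 and 5.1] reduce existence to a system of inequalities, usually infinite, for an unknown trace. In the setting of [HLS], identity (5) gives a numerical answer.

**Theorem C.** *Let $G$ be abelian and $\beta>0$. Then $\mathcal{NT}(X)$ has a KMS$_\beta$ state if and only if $A$ has a tracial state and $N_s\le N(s)^\beta$ for all $s\in P$.*

For example, suppose that $A$ has a tracial state, that $N(s)=N_s$, and that some $N_s>1$. Then KMS$_\beta$ states exist exactly for $\beta\ge1$.

The proof damps the divergent series. This is a standard device for constructing conformal measures; compare [CV, Lemma 3.1] and the perturbation argument in [LN, Theorem 2.1].

*Proof.* If $\phi$ is a KMS$_\beta$ state, then $\phi|_A$ is a tracial state and $N_sN(s)^{-\beta}=\phi(E_s)\le1$.

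Conversely, assume the inequalities and fix a tracial state $\tau$. Take a finite set $K\subseteq G$ and $0<\rho<1$. On the subgroup generated by $K$, put $d(s)=\rho^{|s|}$, where $|s|$ is the word length with respect to $K\cup K^{-1}$. Put $d=0$ outside that subgroup. Since $G$ is abelian,
$$1\le Z:=\sum_{s\in P}d(s)N_sN(s)^{-\beta}\le\Big(\sum_{n\in\mathbb Z}\rho^{|n|}\Big)^{|K|}<\infty.$$
So
$$\omega_{K,\rho}=Z^{-1}\sum_{s\in P}d(s)N(s)^{-\beta}T_s$$
is a state.

Let $x$ be a monomial of degree $g\in K$. The proof of (5) did not use $\zeta<\infty$, so
$$N(g)^\beta\omega_{K,\rho}(xy)-\omega_{K,\rho}(yx)=Z^{-1}\sum_{s\in P}\big(d(gs)-d(s)\big)N(s)^{-\beta}T_s(yx).$$
We have $|d(gs)-d(s)|\le(\rho^{-1}-1)d(s)$. The right side therefore has modulus at most $(\rho^{-1}-1)\|yx\|$. Hence every weak\* cluster point of the states $\omega_{K,\rho}$, as $K\uparrow G$ and $\rho\uparrow1$, satisfies (3). ∎

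## Appendix. The intermediate theorems of [HLS]

Our proof bypasses Theorems 3.8 and 4.6 of [HLS]. For completeness, we note that both follow from the next statement, since a KMS state is tracial on the core. The method of checking the KMS condition on generators is that of [ALN, Lemma 1.9], and no novelty is claimed here.

**Proposition.** *Let $\phi=\phi\circ\Phi$ be a state that is tracial on $A$. Suppose that $\phi(S_uaS_v^*)=\delta_{u,v}N(s)^{-\beta}\phi(a)$ for all $s\in P$, $u,v\in B_s$ and $a\in A$. Then $\phi$ is KMS$_\beta$.*

*Proof.* Expanding $\xi,\eta\in X_s$ in the basis and using traciality gives
$$\phi(S_\xi S_\eta^*)=N(s)^{-\beta}\sum_{u\in B_s}\phi(\langle u,\xi\rangle\langle\eta,u\rangle)=N(s)^{-\beta}\phi(S_\eta^*S_\xi).$$
Now take $x=S_\kappa$ and $y=S_\xi S_\eta^*$ with $\kappa\in X_r$, $\xi\in X_s$ and $\eta\in X_t$. Both sides of (3) vanish unless $t=rs$. In that case $S_\kappa^*S_\eta=S_{\eta'}$ for some $\eta'\in X_s$, and
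$$\phi(xy)=N(rs)^{-\beta}\phi(S_{\eta'}^*S_\xi)=N(r)^{-\beta}\phi(S_\xi S_{\eta'}^*)=N(r)^{-\beta}\phi(yx).$$
So (3) holds for $x=S_\kappa$ and all $y$. Complex conjugation gives it for $x=S_\kappa^*$. Moving one factor at a time gives it for every monomial. ∎
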